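\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathfrak{G}}
\newcommand{\GG}{\Gamma\mathfrak{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}_\infty}
\newcommand{\F}{\mathbb{F}_2}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\st}{star}

\begin{document}

\title[Tits alternatives for graph products: a short proof]{A short proof of the Tits alternatives for graph products}
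\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Antol\'in and Minasyan proved that three forms of the Tits Alternative pass from vertex groups to graph products. We obtain all three theorems from one dichotomy: a subgroup of a graph product over a finite graph either maps onto a non-elementary free product, or embeds in a finite direct product of vertex groups, infinite cyclic groups and infinite dihedral groups. Its proof uses only the defining presentation and Kurosh's subgroup theorem. It needs no normal forms and no theory of parabolic subgroups, and it applies to every graph without infinite cliques.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of J. Tits \cite{Tits}, a finitely generated linear group that does not contain the free group $\F$ of rank $2$ is virtually solvable. Many other groups obey dichotomies of this kind, and Y. Antol\'in and A. Minasyan \cite{AM} introduced a common language for them. Given a collection of cardinals $\cI$, call a group \emph{$\cI$-generated} if it can be generated by at most $\kappa$ elements for some $\kappa\in\cI$. Call a group \emph{large} if one of its finite index subgroups maps onto $\F$.

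\begin{df}
Let $\cC$ be a class of groups. Relative to $(\cI,\cC)$, a group satisfies the \emph{Tits Alternative}, the \emph{Strong Tits Alternative} or the \emph{Strongest Tits Alternative} if each of its $\cI$-generated subgroups outside $\cC$, respectively, contains $\F$, is large, or maps onto $\F$.
\end{df}

Let $\Gamma$ be a simplicial graph and let $\G=\{G_v\mid v\in V\Gamma\}$ be a family of groups. The \emph{graph product} $\GG$, due to E. Green \cite{Green}, is the largest quotient of the free product of the \emph{vertex groups} $G_v$ in which $G_u$ commutes with $G_v$ whenever $u$ and $v$ are adjacent. The main results of \cite{AM} say that this construction preserves the three alternatives, under suitable conditions from the list below. We write $\D=\Z/2\Z*\Z/2\Z$ and $\cI^-=\{\kappa\mid \kappa+1\in\cI\}$.

\begin{itemize}
\item[(P0)] $\cC$ is closed under isomorphisms.
\item[(P1)] $\cC$ contains all $\cI$-generated subgroups of its members.
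\item[(P2)] $\cC$ contains the direct product of any two of its $\cI$-generated members.
\item[(P3)] $\cC$ contains $\Z$.
\item[(P4)] If $\cC$ contains $\Z/2\Z$, then it contains $\D$.
\item[(P5)] Every non-trivial $\cI$-generated member of $\cC$ has a proper subgroup of finite index.
\item[(P6)] Every non-trivial $\cI^-$-generated member of $\cC$ maps onto $\Z$.
\end{itemize}

In the next three statements $\Gamma$ is any graph without infinite cliques, for instance a finite graph.

\begin{thmA}
Assume {\rm (P0)--(P4)}. If all vertex groups satisfy the Tits Alternative relative to $(\cI,\cC)$, then so does $\GG$.
\end{thmA}

\begin{thmB}
Assume {\rm (P0)--(P5)}, and let $\cI$ contain every finite cardinal or some infinite cardinal. If all vertex groups satisfy the Strong Tits Alternative relative to $(\cI,\cC)$, then so does $\GG$.
\end{thmB}

\begin{thmC}
Assume {\rm (P0)--(P3)} and {\rm (P6)}. If all vertex groups satisfy the Strongest Tits Alternative relative to $(\cI,\cC)$, then so does $\GG$.
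\end{thmC}

For finite $\Gamma$ these are Theorems A, B and C of \cite{AM}. Infinite cliques have to be excluded: take $\cI=\{\aleph_0\}$, let $\cC$ consist of the free abelian groups of finite rank, and consider a countably infinite direct sum of copies of $\Z$.

Our purpose is to give a short proof of these theorems. We derive them from a statement that involves neither $\cI$ nor $\cC$. A free product $A*B$ will be called \emph{non-elementary} if $|A|\ge3$ and $|B|\ge2$. By a \emph{$\G$-group} we mean a group that embeds in a graph product, over an arbitrary graph, of copies of members of $\G$.

\begin{thmD}
Let $\Gamma$ be a graph without infinite cliques. Every subgroup $H\leqslant\GG$ satisfies at least one of the following:
\begin{enumerate}
\item $H$ maps onto a $\G$-group which is a non-elementary free product;
\item $H$ embeds in a finite direct product $H_1\times\dots\times H_n$, where each $H_i$ is both a quotient of $H$ and a $\G$-group, and is isomorphic to $\Z$, to $\D$ or to a subgroup of a vertex group.
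\end{enumerate}
\end{thmD}

The only earlier proof of Theorems B and C in full generality that we know of is the original one. Starting from Green's Normal Form Theorem, it builds a theory of parabolic subgroups \cite[Section 3]{AM}, which is combined with the classification of actions on trees to describe the subgroups not containing $\F$ \cite[Section 4]{AM}. It then shows that the kernel of a retraction onto a vertex group is a graph product, and passes to such kernels repeatedly, while controlling the length and the essential support of a finite set of elements \cite[Section 5]{AM}. None of these results is needed here.

We do keep the plan of \cite[Section 6]{AM}: make all projections of the subgroup to vertex groups non-trivial, and then use retractions to bring Kurosh's theorem into play. The saving comes from the way both stages are carried out. The first is done by a single construction (Proposition \ref{prop:embed}). It is injective on the whole subgroup, whereas \cite[Prop.~5.8]{AM} gives injectivity on a prescribed finitely generated piece. In the second we compare each projection with a projection to two non-adjacent vertices (Lemma \ref{lem:kernels}). This replaces the use of parabolic closures and normalizers, and treats $\Z$ and $\D$ together. Our last step, Lemma \ref{lem:free_prod}, is essentially the argument of \cite[Lemma 6.2]{AM}.

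Proposition \ref{prop:embed} has two geometric antecedents. Its first step is an algebraic version of the embedding of F. Haglund and D. Wise \cite{HW}, which has one generator for each hyperplane of a special cube complex, and which A. Genevois \cite[Thm.~3.6]{Gen} extended to graph products. Its remaining steps correspond to collapsing separating hyperplanes. C. Bregman \cite{Breg} used such collapses to reprove that non-abelian fundamental groups of special cube complexes map onto $\F$, a consequence of Theorem C for infinite cyclic vertex groups. We use no theorem from these papers.

Other approaches to the alternative ``virtually solvable or contains $\F$'' for graph products were found by A. Martin and P. Przytycki \cite[Prop.~4.3]{MP} and by I. Leary and N. Petrosyan \cite{LP}. Effective versions of the Tits Alternative were obtained by E. Fioravanti and A. Kerr \cite{FK}.

Section \ref{sec:prelim} lists the classical facts that we use. The embedding is constructed in Section \ref{sec:embed}, Theorem D is proved in Section \ref{sec:dich}, and Theorems A, B and C are deduced in Section \ref{sec:proofs}.

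\section{Preliminaries}\label{sec:prelim}

\subsection{Generating sets}\label{ss:gen}
Quotients of $\cI$-generated groups are $\cI$-generated, and so are all $\cI^-$-generated groups. By Schreier's theorem \cite[6.1.8]{Rob}, a subgroup of finite index $m$ in a group with $\kappa$ generators has at most $m\kappa$ generators. Hence, for $\cI$ as in Theorem B, being $\cI$-generated passes to finite index subgroups.

If $A$ and $B$ are non-trivial and $A*B$ is $\cI$-generated, then $A$ and $B$ are $\cI^-$-generated. Indeed, let $A*B$ be generated by at most $\kappa\in\cI$ elements. If $\kappa$ is infinite, then $\kappa\in\cI^-$, and $A$, $B$ are quotients of $A*B$. If $\kappa$ is finite, then $\kappa-1\in\cI^-$, and we apply Grushko's formula $\operatorname{rank}(A*B)=\operatorname{rank}A+\operatorname{rank}B$ \cite[IV.1.9]{LS}.

\subsection{Free products}\label{ss:free}
The kernel of the natural map $A*B\to A\times B$ is freely generated by the commutators $[a,b]$ with $a\in A-\{1\}$ and $b\in B-\{1\}$ \cite[I.1.3, Prop.~4]{Serre}. Thus a non-elementary free product contains $\F$, and it is large if both factors are finite.

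Kurosh's theorem, in the form given in \cite[I.5.5, Thm.~14]{Serre}, concerns a subgroup $L\leqslant G_1*_{G_0}G_2$ that meets every conjugate of $G_0$ trivially. It states that $L$ is the free product of a free group and of subgroups of conjugates of $G_1$ and $G_2$. Counting the non-trivial free factors gives the following.

\begin{lemma}\label{lem:kurosh}
Suppose that $L\leqslant G_1*_{G_0}G_2$ meets every conjugate of $G_0$ trivially and lies in no conjugate of $G_1$ or $G_2$. Then $L$ is isomorphic to $\Z$, to $\D$ or to a non-elementary free product.
\end{lemma}

\subsection{Graph products}
Let $\Gamma$ be any simplicial graph, $V=V\Gamma$ and $G=\GG$. We write $\link(v)$ for the set of neighbours of $v\in V$, and $\st(v)=\link(v)\cup\{v\}$. The \emph{complement} of $\Gamma$ is the graph on $V$ whose edges join the distinct non-adjacent vertices of $\Gamma$.

For $S\subseteq V$, let $G_S$ be the graph product over the full subgraph spanned by $S$. Factoring out the normal closure of the groups $G_v$, $v\notin S$, gives a homomorphism $\rho_S\colon G\to G_S$. It is a left inverse of the natural map $G_S\to G$, so we regard $G_S$ as a subgroup of $G$ and $\rho_S$ as a retraction. We have $\rho_S\circ\rho_T=\rho_{S\cap T}$, and we abbreviate $\rho_{\{v\}}$ to $\rho_v$.

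If $S=P\sqcup C\sqcup Q$ and no edge joins $P$ to $Q$, then comparing presentations shows that
\begin{equation}\label{eq:amalgam}
G_S=G_{P\cup C}*_{G_C}G_{C\cup Q}.
\end{equation}

\section{Making all vertex projections non-trivial}\label{sec:embed}

In this section $\Gamma$ is an arbitrary simplicial graph and $G=\GG$.

\begin{prop}\label{prop:embed}
For every subgroup $H\leqslant G$ there exist a graph $\Delta$, a map $\tau\colon V\Delta\to V\Gamma$ sending adjacent vertices to adjacent vertices, and an embedding of $H$ in the graph product over $\Delta$ of groups $K_a\cong G_{\tau(a)}$, such that the image of $H$ projects non-trivially to every $K_a$.
\end{prop}

\begin{proof}
The group $G$ acts on the right on the set of cosets $X=H\backslash G$, and $H$ is the stabilizer of the point $x_0=H$. A \emph{wall} is a pair $a=(v,O)$, where $v\in V\Gamma$ and $O\subseteq X$ is an orbit of $G_{\st(v)}$. We put $\tau(a)=v$ and call the elements of $O$ the \emph{points} of $a$. For $x\in X$, let $[x,v]$ denote the wall $(v,xG_{\st(v)})$. Then
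\begin{equation}\label{eq:wall}
[xg,v]=[x,v]\quad\text{whenever } g\in G_u \text{ and } u\in\st(v).
\end{equation}
Declare two walls $a$, $b$ adjacent if they have a common point and $\tau(a)$, $\tau(b)$ are adjacent in $\Gamma$. For each wall $a$ take a copy $K_a=\{g_a\mid g\in G_{\tau(a)}\}$ of $G_{\tau(a)}$, and let $K$ be the graph product of these groups over the graph of walls.

\medskip
\noindent\textbf{Step 1: embedding $H$ in $K$.}
For $g\in G_v$ and $(k,x)\in K\times X$ set
$$(k,x)\cdot g=(k\,g_{[x,v]},\,xg).$$
By \eqref{eq:wall}, this is a right action of $G_v$. If $f\in G_u$ and $u$ is adjacent to $v$, then \eqref{eq:wall} also gives
$$((k,x)\cdot f)\cdot g=(k\,f_{[x,u]}\,g_{[x,v]},\,xfg)=(k\,g_{[x,v]}\,f_{[x,u]},\,xgf)=((k,x)\cdot g)\cdot f,$$
because the walls $[x,u]$ and $[x,v]$ are adjacent. So we obtain an action of $G$. It commutes with left multiplication by $K$, and therefore has the form $(k,x)\cdot g=(k\,c(x,g),xg)$, where $c\colon X\times G\to K$ satisfies
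\begin{equation}\label{eq:cocycle}
c(x,fg)=c(x,f)\,c(xf,g)\ \text{ for } f,g\in G,\qquad c(x,g)=g_{[x,v]}\ \text{ for } g\in G_v.
\end{equation}
In particular, $\varphi(h)=c(x_0,h)$ defines a homomorphism $\varphi\colon H\to K$. Since $\tau$ preserves adjacency, the maps $g_a\mapsto g$ extend to a homomorphism $K\to G$. By \eqref{eq:cocycle} it sends $c(x,g)$ to $g$ for all $g\in G$. Hence $\varphi$ is injective.

\medskip
\noindent\textbf{Step 2: removing one wall.}
Call a wall $a$ \emph{idle} if $\rho_a(\varphi(H))=\{1\}$. Given an idle wall $a$, we construct an endomorphism $\alpha_a$ of $K$ that kills $K_a$, sends every other vertex group to a conjugate of itself, and fixes $\varphi(H)$ pointwise.

For $h\in H$ and $g\in G$ we have $c(x_0,hg)=\varphi(h)c(x_0,g)$. As $a$ is idle, the formula $\lambda(x_0g)=\rho_a(c(x_0,g))$ gives a well-defined function $\lambda\colon X\to K_a$, with $\lambda(x_0)=1$. By \eqref{eq:cocycle}, for $x\in X$, $u\in V\Gamma$ and $g\in G_u$,
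\begin{equation}\label{eq:lambda}
\lambda(xg)=\begin{cases}\lambda(x)\,g_a&\text{if }[x,u]=a,\\ \lambda(x)&\text{otherwise.}\end{cases}
\end{equation}
Let $\alpha_a$ be trivial on $K_a$, and for each wall $b\ne a$ put
$$\alpha_a(k)=\lambda(x)\,k\,\lambda(x)^{-1}\quad\text{for } k\in K_b,\text{ where $x$ is any point of } b.$$

The choice of $x$ does not matter. If $b$ is adjacent to $a$, this is because $\lambda(x)\in K_a$ commutes with $K_b$. Suppose that $b$ is not adjacent to $a$. For every point $x$ of $b$ and every $u\in\st(\tau(b))$, the wall $[x,u]$ is equal or adjacent to $b$, so it is not $a$. The points of $b$ form one orbit of $G_{\st(\tau(b))}$, so \eqref{eq:lambda} shows that $\lambda$ is constant on them.

Two adjacent walls other than $a$ have a common point, so their vertex groups are conjugated by the same element and their images still commute. Thus $\alpha_a$ respects the defining relations of $K$ and extends to an endomorphism. Moreover,
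$$\alpha_a(c(x,g))=\lambda(x)\,c(x,g)\,\lambda(xg)^{-1}\quad\text{for all } x\in X,\ g\in G.$$
For $g\in G_u$ this follows from \eqref{eq:lambda}: if $[x,u]=a$ both sides are trivial, and otherwise it is the definition of $\alpha_a$. It extends to products by \eqref{eq:cocycle}. Taking $x=x_0$ and $g\in H$ shows that $\alpha_a$ fixes $\varphi(H)$ pointwise.

\medskip
\noindent\textbf{Step 3: removing all idle walls.}
Let $\Delta$ be the full subgraph spanned by the walls that are not idle, and let $\psi=\rho_{V\Delta}\circ\varphi$. By construction, $\psi(H)$ projects non-trivially to $K_a$ for every $a\in V\Delta$.

Suppose that $\psi(h)=1$. Then $\varphi(h)$ lies in the normal closure of $K_{a_1}\cup\dots\cup K_{a_m}$ for finitely many idle walls $a_1,\dots,a_m$. Each $\alpha_{a_j}$ maps the normal closure of $K_{a_i}$ into itself, and $\alpha_{a_i}$ kills it. Hence $\alpha_{a_1}\circ\dots\circ\alpha_{a_m}$ kills $\varphi(h)$. It also fixes $\varphi(h)$, so $\varphi(h)=1$ and $h=1$. Thus $\psi$ is the required embedding.
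\end{proof}

\begin{Ex}
Let $G=\langle s\rangle*\langle t\rangle\cong\F$, and let $H$ be generated by $h=sts^{-1}t^{-1}$. Both vertex projections of $H$ are trivial. The four letters of $h$ are read at four different walls, so $\varphi(h)=s_{a_1}t_{a_2}s_{a_3}^{-1}t_{a_4}^{-1}$. All other walls are idle, and $\Delta$ consists of four isolated vertices.
\end{Ex}

If $H\neq\{1\}$, then the graph $\Delta$ has at least one vertex. Since $\Gamma$ was arbitrary, we obtain

\begin{cor}\label{cor:vertex}
Every non-trivial $\G$-group has a non-trivial homomorphism to a member of $\G$.
\end{cor}

\section{Subgroups that do not map onto non-elementary free products}\label{sec:dich}

Let $\Gamma$ be an arbitrary simplicial graph, $V=V\Gamma$ and $H\leqslant G=\GG$. For $S\subseteq V$ put
$$H_S=\rho_S(H)\quad\text{and}\quad N_S=H\cap\ker\rho_S.$$
Thus $H_S\cong H/N_S$, $N_\emptyset=H$, and $N_T\leqslant N_S$ when $S\subseteq T$. In the next two statements we assume that
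\begin{itemize}
\item[$(*)$] $\rho_v(H)\ne\{1\}$ for all $v\in V$, and none of the groups $H_S$, $S\subseteq V$, is a non-elementary free product.
\end{itemize}

\begin{lemma}\label{lem:kernels}
Assume $(*)$. Let $S=P\sqcup C\sqcup Q\subseteq V$, where no edge joins $P$ to $Q$, and let $u\in P$, $v\in Q$. If $N_{\{u,v\}}\leqslant N_C$ (in particular, if $C=\emptyset$), then $H_S$ is isomorphic to $\Z$ or $\D$, and $N_S=N_{\{u,v\}}$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{lem:kurosh} to $H_S$ and the splitting \eqref{eq:amalgam}. The map $\rho_v$ kills every conjugate of $G_{P\cup C}$, and $\rho_u$ kills every conjugate of $G_{C\cup Q}$. Neither kills $H_S$, so $H_S$ lies in none of these conjugates.

Suppose that $\rho_S(h)=gkg^{-1}$ with $h\in H$, $g\in G_S$ and $k\in G_C$. Applying $\rho_{\{u,v\}}$ gives $h\in N_{\{u,v\}}\leqslant N_C$. Applying $\rho_C$ then gives $1=\rho_C(g)k\rho_C(g)^{-1}$, so $k=1$. Hence $H_S$ meets every conjugate of $G_C$ trivially. By Lemma \ref{lem:kurosh} and $(*)$, it is isomorphic to $\Z$ or $\D$.

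The same argument, for the decomposition $\{u\}\sqcup\emptyset\sqcup\{v\}$, shows that $H_{\{u,v\}}$ is infinite. All proper quotients of $\Z$ and $\D$ are finite, so the epimorphism $\rho_{\{u,v\}}\colon H_S\to H_{\{u,v\}}$ is injective. That is, $N_S=N_{\{u,v\}}$.
\end{proof}

\begin{prop}\label{prop:irred}
Assume $(*)$. If $|V|\ge2$ and the complement of $\Gamma$ is connected, then $H$ is isomorphic to $\Z$ or $\D$.
\end{prop}

\begin{proof}
Let $\{u,v\}$ be an edge of the complement. Lemma \ref{lem:kernels}, with $P=\{u\}$, $C=\emptyset$ and $Q=V-\st(u)$, shows that $H/N_{\{u,v\}}$ is isomorphic to $\Z$ or $\D$ and that
$$N_{\{u,v\}}=N_{V-\link(u)}.$$
The right-hand side does not depend on $v$, so two edges of the complement with a common endpoint give the same subgroup. By connectedness, all its edges give the same subgroup $N$. It remains to prove that $N=\{1\}$.

We show by induction on $|S|$ that $N\leqslant N_S$ for every finite $S\subseteq V$. Each vertex $v$ lies on an edge of the complement, so $\rho_v(N)=\{1\}$. This settles the case when $S$ is empty or a clique, since then $G_S$ is the direct product of its vertex groups. Otherwise, choose distinct non-adjacent $u,v\in S$ and put $C=S-\{u,v\}$. By induction $N_{\{u,v\}}=N\leqslant N_C$, so Lemma \ref{lem:kernels}, with $P=\{u\}$ and $Q=\{v\}$, gives $N_S=N$.

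Any $h\in N$ belongs to $G_S$ for some finite $S$, and then $h=\rho_S(h)=1$.
\end{proof}

\begin{proof}[Proof of Theorem D]
The map $\tau$ of Proposition \ref{prop:embed} sends each clique of $\Delta$ injectively to a clique of $\Gamma$, so $\Delta$ has no infinite cliques. The new vertex groups are copies of members of $\G$. We may therefore replace $\Gamma$ by $\Delta$ and assume that $\rho_v(H)\neq\{1\}$ for all $v\in V$. Each $H_S$ is a quotient of $H$ and a $\G$-group, so if (1) fails then $(*)$ holds.

Vertices in different components of the complement of $\Gamma$ are adjacent in $\Gamma$. Hence there are only finitely many components, with vertex sets $V_1,\dots,V_n$, and $G=G_{V_1}\times\dots\times G_{V_n}$. Thus $H\leqslant H_{V_1}\times\dots\times H_{V_n}$. If $|V_i|=1$, then $H_{V_i}$ is a subgroup of a vertex group. If $|V_i|\ge2$, then $H_{V_i}\leqslant G_{V_i}$ inherits $(*)$, and it is isomorphic to $\Z$ or $\D$ by Proposition \ref{prop:irred}. So (2) holds.
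\end{proof}

\section{Proofs of Theorems A, B and C}\label{sec:proofs}

Fix one of the three theorems and assume its hypotheses. Call a group \emph{big} if it contains $\F$ (for Theorem A), is large (for Theorem B), or maps onto $\F$ (for Theorem C). In each case, a group with a big quotient is big, and every $\cI$-generated subgroup of a vertex group is big or lies in $\cC$. We use (P0) without comment.

\begin{lemma}\label{lem:free_prod}
Let $L=A*B$ be an $\cI$-generated $\G$-group, where $A$ and $B$ are non-trivial. Then either $L$ is big, or $L\cong\D$ and $L\in\cC$.
\end{lemma}

\begin{proof}
The factors $A$ and $B$ are retracts of $L$, so they are $\cI$-generated $\G$-groups.

Consider Theorem C first. By Subsection \ref{ss:gen}, $A$ is $\cI^-$-generated. By Corollary \ref{cor:vertex}, it has a non-trivial image in a vertex group. This image maps onto $\F$ or lies in $\cC$, so in view of (P6) it maps onto $\Z$. The same holds for $B$, and hence $L$ maps onto $\Z*\Z=\F$.

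Now consider Theorems A and B. If $|A|=|B|=2$, then $A$ embeds in a vertex group by Corollary \ref{cor:vertex}. As $A$ is not big, it lies in $\cC$, and $L\cong\D$ lies in $\cC$ by (P4). So we may suppose that $|A|\ge3$. Then $L$ contains $\F$ by Subsection \ref{ss:free}, which settles the case of Theorem A.

In the case of Theorem B, every non-trivial $\cI$-generated $\G$-group has a proper subgroup of finite index. Indeed, it has a non-trivial image in a vertex group, and this image is either large or covered by (P5). So $A$ and $B$ have proper finite index subgroups $A_0$ and $B_0$. If $|A:A_0|=2$, then $A_0$ is non-trivial, and it is $\cI$-generated by Subsection \ref{ss:gen}, so it has a proper finite index subgroup in turn. Passing to normal cores, we find finite quotients $\bar A$ of $A$ and $\bar B$ of $B$ with $|\bar A|\ge3$ and $|\bar B|\ge2$. Then $L$ maps onto $\bar A*\bar B$, which is large by Subsection \ref{ss:free}.
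\end{proof}

\begin{proof}[Proofs of Theorems A, B and C]
Let $H\leqslant\GG$ be $\cI$-generated and not big. We must show that $H\in\cC$. All quotients of $H$ are $\cI$-generated and none is big, so Lemma \ref{lem:free_prod} excludes case (1) of Theorem D. Thus $H\leqslant H_1\times\dots\times H_n$ as in case (2). Each $H_i$ lies in $\cC$: by (P3) if it is $\Z$, by Lemma \ref{lem:free_prod} if it is $\D$, and by hypothesis if it embeds in a vertex group.

For $0\le j\le n$, let $L_j$ be the image of $H$ in $H_1\times\dots\times H_j$. These groups are $\cI$-generated. The trivial group $L_0$ lies in $\cC$ by (P3) and (P1). If $L_{j-1}\in\cC$, then $L_j\leqslant L_{j-1}\times H_j$ lies in $\cC$ by (P2) and (P1). Therefore $H=L_n\in\cC$.
\end{proof}

\end{document}
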